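\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Gsc}{G_{\mathrm{sc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{subsection}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
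\newtheorem{defn}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{con}[lem]{Conclusion}

\begin{document}
\title[A short proof of the base change fundamental lemma]{A Short Proof of the Depth-Zero Base Change Fundamental Lemma over Local Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group, unramified over $\mathbb{F}_q((t))$. Jiang proved the base change fundamental lemma, at regular semisimple elements, for the centers of the depth-zero principal series Hecke algebras of $G$. We give a shorter proof of the full statement. After convolution with a high power of one invertible Hecke operator, the lemma becomes a computation on a torus. A linear recurrence for automorphic kernels on the projective line then removes the power. The proof needs no character identities, no descent and no change of group.
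\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Main Results}\label{sec main}
Let $k$ be a finite field of characteristic $p$, and let $k_n$ be its extension of degree $n$. Put $F=k((t))$ and $F_n=k_n((t))$. Fix $r\geq1$, a generator $\theta$ of $\Gal(F_r/F)=\Gal(k_r/k)$, and an unramified connected reductive $F$-group $G$. For $\delta\in G(F_r)$ put
\[
N\delta=\delta\,\theta(\delta)\cdots\theta^{r-1}(\delta).
\]
Suppose that $N\delta$ is regular semisimple. The equation $g^{-1}\delta\theta(g)=\delta$ defines a subgroup $G_{\delta\theta}$ of $\Res_{F_r/F}G$ whose identity component is a torus. The twisted and stable twisted orbital integrals of $\phi\in C_c^\infty(G(F_r))$ are
\begin{equation}\label{eq SO}
TO_{\delta\theta}(\phi)=\int_{G^\circ_{\delta\theta}(F)\backslash G(F_r)}\phi(g^{-1}\delta\theta(g))\,dg,\qquad
SO_{\delta\theta}(\phi)=\sum_{\delta'}a(\delta')\,TO_{\delta'\theta}(\phi).
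\end{equation}
Here $\delta'$ runs over the $\theta$-conjugacy classes in the stable class of $\delta$, that is, those which come from $H^1(F,G^\circ_{\delta\theta})$, and $a(\delta')$ is the cardinality of $\ker[H^1(F,G^\circ_{\delta'\theta})\to H^1(F,G_{\delta'\theta})]$. The case $r=1$ defines $SO_\gamma(f)$ for $f\in C_c^\infty(G(F))$.

A regular semisimple $\gamma\in G(F)$ is a \emph{norm} of $\delta$ if conjugation by some element of $G(F^s)$ carries $\gamma$ to $N\delta$ and induces an $F$-isomorphism $G_\gamma^\circ\to G^\circ_{\delta\theta}$; see \cite[\S5]{Kot82}. The second condition is automatic if $\gamma$ is \emph{strongly regular}, meaning that $G_\gamma$ is a torus. Measures on these tori are matched by such isomorphisms. The functions $\phi$ and $f$ are \emph{associated at $\gamma$} if
\[
SO_\gamma(f)=\begin{cases}SO_{\delta\theta}(\phi)&\text{when $\gamma$ is a norm of $\delta$,}\\ 0&\text{when $\gamma$ is not a norm.}\end{cases}
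\]

A base change fundamental lemma says that a central element of a Hecke algebra is associated to its image under base change. In characteristic zero, Kottwitz \cite{Kot86} treated unit elements, and Clozel \cite{Clo90} and Labesse \cite{Lab90} treated spherical Hecke algebras. Haines extended their results to parahoric Hecke algebras \cite{Hai09} and to depth-zero principal series blocks \cite{Hai12}. Li \cite{Li} treats principal series blocks of higher depth.

In positive characteristic, the results of Ng\^o \cite{Ngo}, Ray-Dulany \cite{RD} and Feng \cite{Feng} concern general linear groups. Bartling and Ito \cite{BI} deduce the parahoric case for every unramified group from characteristic zero, by means of close fields. The depth-zero case is due to Jiang \cite{Jiang}, and it is the subject of this article.

To state it, let $T$ be the centralizer of a maximal split torus and let $B\supset T$ be a Borel subgroup over $F$. Choose an alcove in the apartment of $T$, and let $I\subset G(F)$ and $I_r\subset G_r:=G(F_r)$ be the corresponding Iwahori subgroups. Both get volume $1$. Let $\chi$ be a depth-zero character of the maximal compact subgroup $T(F)_1$ of $T(F)$. It extends to a character $\rho$ of $I$ that is trivial on the pro-unipotent radical. In the same way $\chi\circ N$ extends to a character $\rho_r$ of $I_r$. Put
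\[
\cH(G,\rho)=\{f\in C_c^\infty(G(F)): f(igi')=\rho(ii')^{-1}f(g)\text{ for }i,i'\in I\},
\]
and let $\cZ(G,\rho)$ be its center. Define $\cH(G_r,\rho_r)$ and $\cZ(G_r,\rho_r)$ likewise. The base change homomorphism $b_r:\cZ(G_r,\rho_r)\to\cZ(G,\rho)$ is characterized on the normalized principal series \cite[\S4.2]{Hai12}: for every character $\xi$ of $T(F)$ extending $\chi$,
\begin{equation}\label{eq br}
b_r(\phi)\text{ acts on } i_B^G(\xi)^\rho\text{ by the scalar by which }\phi\text{ acts on } i_{B_r}^{G_r}(\xi\circ N)^{\rho_r}.
\end{equation}

\begin{thm}[{Jiang \cite[Theorem 1.2]{Jiang}}]\label{main thm}
For every $\phi\in\cZ(G_r,\rho_r)$, the functions $\phi$ and $b_r(\phi)$ are associated at every regular semisimple element of $G(F)$.
\end{thm}

We give a new proof of this theorem. It includes the vanishing at non-norms, puts no condition on $p$, $r$ or $G$, and uses no result of \cite{Jiang} and no earlier case of the fundamental lemma.

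\subsection{Motivations}
The proof in \cite{Jiang} has three long stages. It first reduces to elliptic elements, to unitary central characters, and to groups with simply connected derived group and induced center. It then stabilizes a simple twisted trace formula, using an obstruction class, $\kappa$-orbital integrals and Kottwitz functions. Finally it extracts identities between characters and twisted characters, and evaluates them through Jacquet modules.

We replace these stages by three observations. Put $f=b_r(\phi)$. Let $h_r$ and $h_1$ be the basis elements of the two Hecke algebras at $\mu(t)$, where $\mu$ is the sum of the positive coroots.
\begin{enumerate}[(1)]
\item For large $n$, the functions $h_r^n*\phi$ and $h_1^{rn}*f$ are associated. Centrality forces them to live on double cosets of strictly dominant translations. Their orbital integrals can be computed on $T$, where the matching is just \eqref{eq br}.
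\item The automorphic kernels over $k(t)$ and $k_r(t)$ built from these functions satisfy a linear recurrence in $n$. Since $h_r$ and $h_1$ are invertible, the recurrence can be run backwards to $n=0$.
\item The integrals of the two kernels are sums of stable orbital integrals with the same coefficients. Each coefficient is a volume times the order of a group which does not involve $r$, so it never has to be computed.
\end{enumerate}
The argument stays on the given group, and it treats elliptic and non-elliptic elements together. It is still global, and like \cite{Jiang} it does not address singular elements.

Several of the ideas are borrowed. The closest precedent is Labesse's method \cite{Lab90}, in the depth-zero form given by Haines \cite[\S\S8--9]{Hai12}; see also Flicker's regular functions \cite{Fli}. The elementary functions, their orbital integrals, and the principle of extrapolating from the dominant cone come from there. Observation (1) reflects Bernstein's description of the center. The change of variables in Lemma \ref{lem pairs} and its application to unit elements are Kottwitz's \cite{Kot86}. Global commuting pairs are familiar from the counting of shtukas, which goes back to Drinfeld; see \cite{NN,HK}. The use of one cuspidal and one elliptic place comes from the Deligne--Kazhdan trace formula \cite{DKV}. Suppressing endoscopy by a function whose orbital integrals are constant on stable classes is the device of \cite{Clo90,Lab99}. Our contribution is to apply the extrapolation to the kernels of $h_r^n*\phi$ and $h_1^{rn}*f$ themselves, and to compare their integrals by the direct count in (3).

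\subsection{Outline of the paper}
In \S\ref{sec norm} we place conjugacy classes and twisted conjugacy classes inside one set. In \S\ref{sec background} we state the classical results that we quote. Observations (1), (2) and (3) are proved in \S\ref{sec reduction}, \S\ref{sec kernel} and \S\ref{sec stab} respectively, and they are combined in \S\ref{sec proof}.

\section{Norm Mapping and Commuting Pairs}\label{sec norm}
The triple $(G,B,T)$ descends to $k$, and we regard it as defined over $k$. Write $B=TU$, and let $\bar B=T\bar U$ be the opposite Borel subgroup. Let $Z$ be the center of $G$ and let $W=N_G(T)/T$.

Let $K=k(t)$, with adele ring $\A$. A place $v$ has completion $K_v$, valuation ring $\cO_v$ and residue field $k(v)$. The zero and the pole of $t$ are denoted $v_0$ and $\infty$, so that $K_{v_0}=F$. For a $k$-algebra $R$ put $R_n=R\otimes_kk_n$. We write $K_{v,n}$ and $\cO_{v,n}$ for $(K_v)_n$ and $(\cO_v)_n$.

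\emph{The letter $d$ always stands for $1$ or $r$.} The automorphism $\theta$ acts on $R_d$ through $k_d$, and $N\delta=\delta\cdots\theta^{d-1}(\delta)$ for $\delta\in G(R_d)$. For $d=1$ every twisted notion is the ordinary one. We give volume $1$ to $I_d$, to $G(\cO_{v,d})$ for $v\ne v_0$, and to the maximal compact subgroup of every torus over a local field.

\subsection{Definition of the norm}
Let $\fc\subset T/W$ be the open subvariety of strongly regular classes. The geometric fibers of $G\to T/W$ over $\fc$ are single conjugacy classes \cite[\S6]{Ste}, and $T\to T/W$ is a $W$-torsor over $\fc$. For $c\in\fc(R)$, twisting $T$ by this torsor gives an $R$-torus $S_c$. It is canonically isomorphic to the centralizer of any point of $G$ above $c$, compatibly with conjugation and with extension of scalars. The transporter between two such points is an $S_c$-torsor.

Let $R$ be $K$ or $K_v$, and let $\delta\in G(R_d)$ be such that $N\delta$ is strongly regular. Since $\theta(N\delta)=\delta^{-1}(N\delta)\delta$, the image of $N\delta$ in $\fc(R_d)$ is a point $c\in\fc(R)$. We call it the \emph{norm} $\cN\delta$. The automorphism $\Ad(\delta)\circ\theta$ acts as $\theta$ on the centralizer $\Res_{R_d/R}S_c$ of $N\delta$, so $G_{\delta\theta}=S_c$.

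Let $\cD_d(R,c)$ be the set of $\theta$-conjugacy classes in $G(R_d)$ with norm $c$. A choice of base point embeds it in $H^1(R,S_c)$, so it is finite if $R$ is local. For $\varphi\in C_c^\infty(G(K_{v,d}))$ and $c\in\fc(K_v)$ put
\[
SO^d_c(\varphi)=\sum_{\delta\in\cD_d(K_v,c)}TO_{\delta\theta}(\varphi).
\]
The sum may be empty. The integrals converge by the proof of Lemma \ref{lem constancy}. We never need to know whether a given $c\in\fc(R)$ lifts to $G(R)$.

\subsection{Commuting pairs}
Put $\breve K=\bar k(t)$. Let $\breve K_v$ be the product of the completions of $\breve K$ above $v$, and let $\breve\cO_v$ be the product of their valuation rings. For $R=K$, $K_v$ or $\cO_v$, the Frobenius $\sigma\in\Gal(\bar k/k)$ acts on $\breve R$, and the fixed ring of $\sigma^d$ is $R_d$.

We use two basic facts. First, $H^1$ of a torus over $\breve K$ or $\breve K_v$ vanishes \cite[X, \S7]{Ser}. Second, by Lang's theorem, $g\mapsto g^{-1}\sigma^d(g)$ is surjective on $H(\bar k)$ for every smooth connected $k$-group $H$. By successive approximation it is also surjective on $H(\breve\cO_v)$ for every smooth affine $\cO_v$-group $H$ with connected fibers.

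\begin{defn}
Let $R$ be $K$ or $K_v$, and let $c\in\fc(R)$. A \emph{commuting pair} above $c$ is a pair of commuting elements $\gamma\in G(\breve R)$ and $\Phi\in G(\breve R)\sigma$ of $G(\breve R)\rtimes\langle\sigma\rangle$, with $\gamma$ above $c$. The set of $G(\breve R)$-conjugacy classes of such pairs is denoted $\cP(R,c)$.
\end{defn}

For an $R$-torus $S$ put $\bB(R,S)=S(\breve R)/(\sigma-1)S(\breve R)$. Fix integers $j$ and $m$ such that $\theta=\sigma^j$ on $k_r$ and $jm\equiv1\pmod r$.

\begin{lem}\label{lem pairs}
\begin{enumerate}[(a)]
\item The set $\cP(R,c)$ is empty or a torsor under $\bB(R,S_c)$, where $s$ acts by $(\gamma,\Phi)\mapsto(\gamma,s\Phi)$.
\item There is an injection $\cD_d(R,c)\to\cP(R,c)$, compatible with localization. Its image consists of the pairs for which $\gamma^{-m}\Phi^d$ is $G(\breve R)$-conjugate to $\sigma^d$.
\end{enumerate}
\end{lem}
\begin{proof}
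(a) All elements of $G(\breve R)$ above $c$ are conjugate, because $H^1(\breve R,S_c)=1$. Once $\gamma$ is fixed, the possible $\Phi$ form a coset of $S_c(\breve R)$, and each of them acts on $S_c(\breve R)$ as $\sigma$.

(b) Write $jm-1=dl$. The substitutions
\[
(\gamma,\Phi)=(x^dy^{-j},\,x^my^{-l}),\qquad (x,y)=(\gamma^{-l}\Phi^j,\,\gamma^{-m}\Phi^d)
\]
are inverse bijections between commuting $(x,y)\in G(\breve R)\sigma^j\times G(\breve R)\sigma^d$ and commuting $(\gamma,\Phi)\in G(\breve R)\times G(\breve R)\sigma$. They respect conjugation. The centralizer of $\sigma^d$ in $G(\breve R)$ is $G(R_d)$. Hence the pairs with $y=\sigma^d$ are the $(\delta\sigma^j,\sigma^d)$ with $\delta\in G(R_d)$, and conjugacy among them is $\theta$-conjugacy of $\delta$. For such a pair $\gamma=N\delta$.
\end{proof}

From now on we view both $\cD_1(R,c)$ and $\cD_r(R,c)$ as subsets of $\cP(R,c)$.

\subsection{Unit elements}
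Let $v\neq v_0$, and let $\mathbf 1_v^d$ be the characteristic function of $G(\cO_{v,d})$. Call a commuting pair \emph{integral} if it lies in $G(\breve\cO_v)\rtimes\langle\sigma\rangle$.

\begin{lem}\label{lem unit}
\begin{enumerate}[(a)]
\item We have $SO^r_c(\mathbf 1^r_v)=SO^1_c(\mathbf 1^1_v)$ for all $c\in\fc(K_v)$.
\item Suppose that $c\in\fc(\cO_v)$ and that there is an integral pair above $c$. Then the elements $\delta\in G(\cO_{v,d})$ of norm $c$ form one $G(\cO_{v,d})$-orbit, and they define the class of that pair. For such $\delta$ we have $SO^d_c(\varphi)=TO_{\delta\theta}(\varphi)=\varphi(\delta)$ whenever $\varphi$ is supported on $G(\cO_{v,d})$ and invariant under $\theta$-conjugation by $G(\cO_{v,d})$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\varphi$ as in (b) and any $c$, breaking the integrals into double cosets gives
\[
SO^d_c(\varphi)=\sum_\delta\frac{\varphi(\delta)}{\vol(\mathrm{Stab}\,\delta)}.
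\]
The sum runs over the $G(\cO_{v,d})$-orbits of elements of $G(\cO_{v,d})$ with norm $c$, and each stabilizer is viewed as a subgroup of $S_c(K_v)$. By Lang's theorem, every element of $G(\breve\cO_v)\sigma^d$ is $G(\breve\cO_v)$-conjugate to $\sigma^d$. So the substitutions above identify these orbits, together with their stabilizers, with the $G(\breve\cO_v)$-orbits of integral pairs above $c$. The latter do not depend on $d$, which proves (a).

If $c\in\fc(\cO_v)$, then $S_c$ is a torus over $\cO_v$. Its torsors over $\breve\cO_v$ are trivial, and $\sigma-1$ is surjective on $S_c(\breve\cO_v)$. The proof of Lemma \ref{lem pairs}(a) now shows that the integral pairs form a single orbit. Its stabilizer is $S_c(\cO_v)$, which has volume $1$.
\end{proof}

\section{Background}\label{sec background}
\subsection{Iwahori subgroups and Hecke algebras}
Write $G_d=G(F_d)$, with $I_1=I$ and $\rho_1=\rho$. There is an Iwahori factorization $I_d=(I_d\cap U)\,T(F_d)_1\,(I_d\cap\bar U)$, valid in any order. The double cosets of $I_d$ are indexed by the extended affine Weyl group $\widetilde W_d=N_G(T)(F_d)/T(F_d)_1$.

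Elements of length zero normalize $I_d$, and $I_dsI_dxI_d\subset I_dsxI_d\cup I_dxI_d$ for a simple reflection $s$. By induction on length, for each compact $C\subset G_d$ there is a finite $\Sigma\subset\widetilde W_d$ such that
\begin{equation}\label{eq bounded}
C\,I_dxI_d\subset I_d\Sigma xI_d\quad\text{and}\quad I_dxI_d\,C\subset I_dx\Sigma I_d\qquad\text{for all }x\in\widetilde W_d.
\end{equation}

Let $\mu$ be the sum of the positive coroots and put $a=\mu(t)\in T(F)$. Let $h_d\in\cH(G_d,\rho_d)$ be the function supported on $I_daI_d$ with $h_d(a)=1$. Every nonzero element of $\cH(G_d,\rho_d)$ supported on one double coset is invertible (\cite[Theorem 7.12]{Mor}; see \cite[\S3.3]{Hai12}). In particular \emph{$h_d$ is invertible}.

\subsection{Classical results}
A maximal torus $S$ is \emph{elliptic} if $S/Z$ is anisotropic. Let $\Gsc$ be the simply connected cover of the derived group. Let $G(\A_d)^1$ be the common kernel of the adelic absolute values of the $K_d$-rational characters of $G$. Besides standard structure theory, we use the following results.
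\begin{enumerate}[(F1)]
\item (Tori; see \cite[Chapter IV]{Oes} for the global assertions.) For a $K$-torus $S$, the groups $H^1(K_v,S)$ and $\ker[H^1(K,S)\to\prod_vH^1(K_v,S)]$ are finite. If $A$ is the maximal split subtorus of $S$, then $S(K)A(\A)\backslash S(\A)$ is compact. For the unramified torus $T$, the $\Gal(k_n/k)$-module $T(\cO_{v,n})$ is cohomologically trivial.
\item (Harder \cite[Theorem 1.2.1]{Har}; see \cite[I.2.9]{MW} for general $G$.) Let $C\subset G(\A_d)$ be a compact open subgroup. The cuspidal functions on $G(K_d)\backslash G(\A_d)/C$ are all supported in one set which is compact modulo $Z(\A_d)$. In particular, those supported on a given coset of $G(\A_d)^1$ form a finite-dimensional space.
\item (Raghunathan--Ramanathan \cite{RR}.) A $G$-torsor on the affine line over $k_d$ which becomes trivial over $\bar k$ comes from a $G$-torsor over $k_d$. By Lang's theorem it is therefore trivial.
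\item (Strong approximation \cite{Pra}.) Since $\Gsc$ is quasi-split, for each place $w'$ the group $\Gsc(K)$ is dense in the restricted product of the $\Gsc(K_v)$ over $v\neq w'$.
\item (Deligne--Lusztig \cite[Theorems 4.2, 6.8 and 8.3]{DL}.) Let $S$ be an elliptic maximal torus of $G$ over a finite field $k'\supset k$; such tori always exist. Let $\vartheta$ be a character of $S(k')$ with trivial stabilizer in $W_S=(N_G(S)/S)(k')$. Then $G(k')$ has an irreducible cuspidal representation whose character at each strongly regular $s\in S(k')$ is $\pm\sum_{y\in W_S}\vartheta(ysy^{-1})$.
\end{enumerate}

\section{Reduction Steps}\label{sec reduction}
Fix $\phi\in\cZ(G_r,\rho_r)$ and $f=b_r(\phi)$. For $n\geq0$ put
\[
\phi_n=h_r^n*\phi,\qquad f_n=h_1^{rn}*f.
\]

\subsection{Local constancy}
Let $\gamma\in G(K_v)$ be regular semisimple and let $S=G_\gamma^\circ$. A \emph{marked element} above $\gamma$ is a pair $(\delta,\iota)$ of the following kind: $\delta\in G(K_{v,d})$, the map $\iota:S\to G$ is an embedding over $K_{v,d}$ which is geometrically conjugate to the inclusion, and
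\[
\iota(\gamma)=N\delta,\qquad \iota\circ\theta=\Ad(\delta)\circ\theta\circ\iota.
\]
Thus $\iota$ identifies $S$ with $G^\circ_{\delta\theta}$, and marked elements exist exactly when $\gamma$ is a norm. The group $G(K_{v,d})$ acts by $\theta$-conjugation on $\delta$ and by conjugation on $\iota$. Let $SO^d_\gamma(\varphi)$ be the sum of $TO_{\delta\theta}(\varphi)$ over the orbits.

If there is a marked element $(\delta,\iota)$, the orbits are parametrized by the finite set
\[
\ker[H^1(K_v,S)\to H^1(K_{v,d},G)].
\]
Forgetting $\iota$ is the map to $H^1(K_v,G_{\delta\theta})$, so $a(\delta')$ orbits lie over each class $\delta'$ in \eqref{eq SO}. Theorem \ref{main thm} therefore says that
\begin{equation}\label{eq goal}
SO^r_\gamma(\phi)=SO^1_\gamma(f)\qquad\text{for all regular semisimple }\gamma\in G(F).
\end{equation}
If $\gamma$ is strongly regular with class $c$, each $\delta$ of norm $c$ has a unique marking, and $SO^d_\gamma=SO^d_c$.

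\begin{lem}\label{lem constancy}
\begin{enumerate}[(a)]
\item Let $\varphi\in C_c^\infty(G(K_{v,d}))$. Then $SO^d_{\gamma'}(\varphi)$ and the number of orbits of marked elements above $\gamma'$ are locally constant functions of the regular element $\gamma'\in S(K_v)$.
\item Suppose that $\gamma$ is strongly regular, and let $\Omega$ be a sufficiently small compact open neighborhood of its class in $\fc(K_v)$. There is $\varphi^d_\Omega\in C_c^\infty(G(K_{v,d}))$, supported in $\cN^{-1}(\Omega)$, such that $TO_{\delta\theta}(\varphi^d_\Omega)=1$ for all $\delta\in\cN^{-1}(\Omega)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $V\subset S(K_{v,d})$ be a small compact open subgroup. The norm on $S$ is smooth, so $N(V)\gamma$ is a neighborhood of $\gamma$ consisting of regular elements. For $s\in V$, the map $(\delta,\iota)\mapsto(\iota(s)\delta,\iota)$ is an equivariant bijection from the marked elements above $\gamma$ to those above $N(s)\gamma$.

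It remains to see that $\int\varphi(g^{-1}\iota(s)\delta\theta(g))\,dg$ is locally constant in $s$. For this it is enough that the $g$ which contribute for some $s\in V$ lie in a compact set modulo $\iota(S(K_v))$. The conjugation map from $S\backslash G\times S^{\mathrm{reg}}$ to the regular semisimple locus is finite. Taking norms, we find that $g=\iota(z)g'$ with $z\in S(K_{v,d})$ and $g'$ in a fixed compact set. Then $z^{-1}\theta(z)$ is bounded, so $z$ is bounded modulo $S(K_v)$.

(b) The map $S(K_v)\to\fc(K_v)$ is a local homeomorphism near $\gamma$. Hence, for small $\Omega$, a finite union of sets $\iota(V)\delta$ meets every $\theta$-conjugacy class in $\cN^{-1}(\Omega)$. Choose a test function $\varphi\geq0$ which is positive on this compact union.

The map $(g,s)\mapsto g^{-1}\iota(s)\delta\theta(g)$ is submersive, since $\Ad(N\delta)$, and therefore $\Ad(\delta)\circ\theta$, has no fixed vector modulo the Lie algebra of the torus. So the proof of (a) shows that $\delta\mapsto TO_{\delta\theta}(\varphi)$ is locally constant on the open and closed set $\cN^{-1}(\Omega)$. It is also positive there. Put $\varphi^d_\Omega(\delta)=\varphi(\delta)/TO_{\delta\theta}(\varphi)$ on this set, and extend by zero.
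\end{proof}

\subsection{Elementary functions}
Let $T(F_d)^{++}$ be the set of $u\in T(F_d)$ with $|\alpha(u)|<1$ for every root $\alpha$ of $T$ in $U$. For such $u$ and $u'$, the Iwahori factorization gives
\begin{equation}\label{eq cosets}
I_duI_d=(I_d\cap U)uI_d,\qquad \vol(I_duI_d)=\delta_B(Nu)^{-1},\qquad I_duI_du'I_d=I_duu'I_d,
\end{equation}
where $\delta_B$ is the modulus character of $B(F)$. Call $\varphi\in\cH(G_d,\rho_d)$ \emph{elementary} if it is supported in $I_dT(F_d)^{++}I_d$.

\begin{lem}\label{lem contraction}
Let $u\in T(F_d)^{++}$. Every $g\in I_duI_d$ is $\theta$-conjugate under $I_d$ to an element of $uT(F_d)_1$.
\end{lem}
\begin{proof}
The compact subset $Y=I_d\bar B/\bar B$ of the flag variety is homeomorphic to $I_d\cap U$, and $g\theta$ maps it into itself. By \eqref{eq cosets}, we have $(g\theta)^nY=i_nu_nY$ with $i_n\in I_d$ and $u_n=u\theta(u)\cdots\theta^{n-1}(u)$. The sets $u_nY$ shrink to the base point, and $I_d$ is compact. So the nested compact sets $(g\theta)^nY$ have exactly one common point, and $g\theta$ fixes it. The same argument for $(g\theta)^{-1}$ gives a fixed point in $I_dB/B$.

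By the Iwahori factorization, $I_d$ is transitive on $I_d\bar B/\bar B\times I_dB/B$. After $\theta$-conjugation by $I_d$, both fixed points are therefore the base points. Then $g\in T(F_d)\cap I_duI_d=uT(F_d)_1$.
\end{proof}

For elementary $\varphi$, define a function on $T(F)$ by
\[
\varphi^\natural(\gamma)=\sum_{\substack{u\in T(F_d)/(\theta-1)T(F_d)_1\\ Nu=\gamma}}\varphi(u).
\]
By (F1), $N$ maps $T(F_d)_1/(\theta-1)T(F_d)_1$ isomorphically onto $T(F)_1$. Thus $\varphi^\natural\,d\gamma$ is the direct image under $N$ of the measure $\varphi\,du$ on $T(F_d)$. The function $\varphi^\natural$ has compact support and transforms by $\chi^{-1}$ under $T(F)_1$.

\begin{lem}\label{lem elementary}
Let $\varphi\in\cH(G_d,\rho_d)$ be elementary.
\begin{enumerate}[(a)]
\item If $c$ is the class of some $\gamma\in T(F)^{++}$, then $SO^d_c(\varphi)=\varphi^\natural(\gamma)$. For all other $c\in\fc(F)$ we have $SO^d_c(\varphi)=0$.
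\item If $\xi$ extends $\chi$ and $\psi\in i_{B_d}^{G_d}(\xi\circ N)^{\rho_d}$, then $(\varphi\psi)(1)=\psi(1)\int_{T(F)}\varphi^\natural\,\delta_B^{-1/2}\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Elements of $T(F)^{++}$ are strongly regular. An element of $G$ which conjugates one of them to another normalizes $T$ and preserves the positive roots, so it lies in $T$. By Lemma \ref{lem contraction}, each $\theta$-conjugacy class meeting $\supp\varphi$ contains some $u\in T(F_d)^{++}$, and $Nu\in T(F)^{++}$. This proves the vanishing. It also shows that the classes above $\gamma\in T(F)^{++}$ which can contribute are indexed by the $u\in T(F_d)$ with $Nu=\gamma$, taken modulo $(\theta-1)T(F_d)$.

For the same reasons, $g^{-1}u\theta(g)\in\supp\varphi$ forces $g\in T(F_d)I_d$. Since $\rho_d\circ\theta=\rho_d$, the function $\varphi$ is invariant under $\theta$-conjugation by $I_d$. Hence
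\[
TO_{u\theta}(\varphi)=\sum_{z\in T(F_d)/T(F)T(F_d)_1}\varphi(u\,z^{-1}\theta(z)).
\]
Here $z^{-1}\theta(z)$ runs once through $(\theta-1)T(F_d)/(\theta-1)T(F_d)_1$. Summing over $u$ gives $\varphi^\natural(\gamma)$.

(b) We have $(\varphi\psi)(1)=\int\varphi(g)\psi(g)\,dg$. By \eqref{eq cosets}, the integrand is constant on $I_duI_d$, and this double coset contributes $\varphi(u)\,(\delta_B^{-1/2}\xi)(Nu)\,\psi(1)$. Now sum over $u\in T(F_d)^{++}/T(F_d)_1$.
\end{proof}

\begin{prop}\label{prop large n}
For all large $n$, the functions $\phi_n$ and $f_n$ are elementary and $\phi_n^\natural=f_n^\natural$. Consequently $SO^r_c(\phi_n)=SO^1_c(f_n)$ for all $c\in\fc(F)$.
\end{prop}
\begin{proof}
The function $h_r^n$ is supported on $I_ra^nI_r$, and $\phi_n=h_r^n*\phi=\phi*h_r^n$. Apply \eqref{eq bounded} with $C=\supp\phi$. Every double coset in the support of $\phi_n$ is then indexed by an element
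\[
ya^n=a^ny'\qquad\text{with } y,y'\in\Sigma.
\]
Since $\mu$ is regular, the elements $a^{-n}ya^n$ are pairwise distinct unless $y$ is a translation. As $\Sigma$ is finite, for large $n$ only translations $y$ occur, and then $ya^n\in T(F_r)^{++}/T(F_r)_1$. So $\phi_n$ is elementary. The same argument applies to $f_n$.

Let $\xi$ extend $\chi$, and let $z(\xi)$ be the common scalar in \eqref{eq br}. Apply Lemma \ref{lem elementary}(b) to $\phi_n$, $h_r^n$, $f_n$ and $h_1^{rn}$, taking for $\psi$ the vector supported on $B_dI_d$ with $\psi(1)=1$. The norm of $a^n$ from $F_r$ is $a^{rn}$, so we get
\[
\int_{T(F)}\phi_n^\natural\,\delta_B^{-1/2}\xi\;=\;z(\xi)\,(\delta_B^{-1/2}\xi)(a^{rn})\;=\;\int_{T(F)}f_n^\natural\,\delta_B^{-1/2}\xi .
\]
Fourier inversion on $T(F)$ gives $\phi_n^\natural=f_n^\natural$. The last assertion follows from Lemma \ref{lem elementary}(a).
\end{proof}

\subsection{A vanishing statement}
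Let $\kappa$ be the Kottwitz homomorphism \cite[\S7]{Kot97} of $G$ over the completed maximal unramified extension of $K_v$. It takes values in $X_*(T)/X_*(T_{\mathrm{sc}})$. It kills parahoric subgroups and the image of $\Gsc$, and it sends $\lambda(\varpi)$ to $\lambda$ for a uniformizer $\varpi$.

We suppress the map $\Gsc\to G$ from the notation. The Bruhat decomposition gives $G(L)=T(L)\Gsc(L)$ for every field $L\supset k$. An element of $T(K_v)$ killed by $\kappa$ lies in $T(\cO_v)T_{\mathrm{sc}}(K_v)$. Hence (F1) gives
\begin{equation}\label{eq kappa}
G(K_v)\cap\ker\kappa=N(T(\cO_{v,r}))\,\Gsc(K_v).
\end{equation}
It follows that $G(F)^\dagger:=N(T(F_r))\,\Gsc(F)$ is the preimage in $G(F)$ of $\Lambda:=\kappa(N(T(F_r)))$. In particular it is an open subgroup containing $I$.

\begin{lem}\label{lem vanishing}
Both sides of \eqref{eq goal} vanish if $\gamma$ is strongly regular and $\gamma\notin G(F)^\dagger$.
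\end{lem}
\begin{proof}
All elements of $G(\breve K_{v_0})$ above the class of $\gamma$ are conjugate, so $\kappa$ sends them to $\kappa(\gamma)\notin\Lambda$. On the other hand $\kappa(N\delta)\in\Lambda$ for every $\delta\in G(F_r)=T(F_r)\Gsc(F_r)$. So the left side vanishes.

For the right side, it suffices to show that the restriction $f'$ of $f$ to the complement of $G(F)^\dagger$ is zero. For large $n$, the elementary function $f_n$ restricts to $\phi_n^\natural$ on $T(F)$, so it is supported in $G(F)^\dagger$. Since $h_1$ is supported in $\ker\kappa$, we get $h_1^{rn}*f'=0$. As $h_1$ is invertible, $f'=0$.
\end{proof}

Strongly regular elements are dense in every maximal torus. Lemmas \ref{lem constancy}(a) and \ref{lem vanishing} therefore give the following.

\begin{con}\label{conclusion}
It suffices to prove \eqref{eq goal} for strongly regular $\gamma\in G(F)^\dagger$.
\end{con}

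\section{The Automorphic Kernel}\label{sec kernel}
\subsection{Setup}
For $\varphi\in C_c^\infty(G(\A_d))$ and $x,y\in G(\A_d)$ put
\[
\cK_\varphi(x,y)=\sum_{\delta\in G(K_d)}\varphi(x^{-1}\delta\theta(y)).
\]
We make this kernel cuspidal by a choice at one auxiliary place.

\begin{lem}\label{lem cuspidal}
There are a place $w\neq v_0,\infty$, functions $e_d\in C_c^\infty(G(K_{w,d}))$, and a nonempty open set $\cU_w\subset G(\cO_w)$ of strongly regular elements, with the following properties.
\begin{enumerate}[(a)]
\item $\int_{U_P(K_{w,d})}e_d(xuy)\,du=0$ for all $x,y\in G(K_{w,d})$ and every proper parabolic subgroup $P$ with unipotent radical $U_P$.
\item $SO^r_c(e_r)=SO^1_c(e_1)$ for all $c\in\fc(K_w)$, and this number is nonzero if $c$ is the class of an element of $\cU_w$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $w$ of large degree divisible by $r$, and let $S$ be an elliptic maximal torus over $k(w)$. The proportion of strongly regular elements in $S(k(w))$ tends to $1$ as the degree grows. An automorphism of a finite abelian group fixes as many characters as elements, so there is a character $\vartheta$ as in (F5). Let $\pi$ be the resulting cuspidal representation. The sum in (F5) has mean square $|W_S|$ and absolute value at most $|W_S|$. It is therefore nonzero on a proportion at least $1/|W_S|$ of $S(k(w))$. So $\tr\pi(s)\ne0$ for some strongly regular $s$. Let $\cU_w$ be the set of lifts of $s$ to $G(\cO_w)$.

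Let $e_1$ be the inflation of $\dim\pi\cdot\tr\pi$ to $G(\cO_w)$, extended by zero. It is idempotent. Identify $G(K_{w,r})$ with $G(K_w)^r$ so that $\theta(g_1,\dots,g_r)=(g_2,\dots,g_r,g_1)$, and put $e_r=e_1^{\otimes r}$.

It is enough to check (a) for $e_1$. After conjugating $P$ and translating $u$, we may assume that $x=1$ and $y\in G(\cO_w)$. The subgroup $P$ extends to a parabolic subgroup over $\cO_w$. The integral is then a multiple of $\sum_{u\in U_P(k(w))}\tr\pi(u\bar y)$, which vanishes because $\pi$ is cuspidal.

For (b), the map $\delta\mapsto\delta_1\cdots\delta_r$ identifies $\theta$-conjugacy classes with conjugacy classes. Integrating over $g_2,\dots,g_r$ turns $TO_{\delta\theta}(e_r)$ into the orbital integral of $e_1*\cdots*e_1=e_1$ at $\delta_1\cdots\delta_r$. The nonvanishing follows from Lemma \ref{lem unit}(b).
\end{proof}

\subsection{The recurrence}
\begin{prop}\label{prop recurrence}
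Let $\varphi=\bigotimes_v\varphi_v\in C_c^\infty(G(\A_d))$, with $\varphi_{v_0}\in\cH(G_d,\rho_d)$ and $\varphi_w=e_d$. Let $h$ be a positive power of $h_d$, acting by convolution at $v_0$. There is a polynomial $\sum_i q_iX^i$ with $q_0\neq0$ such that
\[
\sum_iq_i\,\cK_{h^{n+i}*\varphi}(x,y)=0\qquad\text{for all $n\geq0$ and all $x,y$.}
\]
\end{prop}
\begin{proof}
Choose a compact open subgroup $C$, away from $v_0$, under which $\varphi$ is left invariant. Let $V$ be the space of compactly supported cuspidal functions on $G(K_d)\backslash G(\A_d)/C$ which transform by $\rho_d$ under right translation by $I_d$. This is an $\cH(G_d,\rho_d)$-module. The constant term of $\cK_\varphi(\cdot,y)$ along a proper parabolic subgroup $P$ is
\[
x\longmapsto\sum_{\delta\in U_P(K_d)\backslash G(K_d)}\int_{U_P(\A_d)}\varphi(x^{-1}u\delta\theta(y))\,du,
\]
which vanishes by Lemma \ref{lem cuspidal}(a). Hence $\cK_\varphi(\cdot,y)\in V$. Moreover, the definitions give
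\[
\cK_{h^n*\varphi}(\cdot,y)=h^n\cdot\cK_\varphi(\cdot,y).
\]

Write $V=\bigoplus V_\lambda$ according to the cosets $\lambda$ of $G(\A_d)^1$. Each $V_\lambda$ is finite-dimensional by (F2). Since $\mu$ is a sum of coroots, $h$ is supported in $G(\A_d)^1$, so it preserves each $V_\lambda$. It is injective on $V_\lambda$ because it is invertible in the Hecke algebra. Translation by $Z(\A_d)$ commutes with $h$ and permutes the $V_\lambda$ with finitely many orbits. Take the product of the characteristic polynomials of $h$ on representatives of these orbits. It annihilates $V$, and its constant term is nonzero.
\end{proof}

\section{Stabilization}\label{sec stab}
We impose no condition on the rational class at $\infty$. This makes the passage from local to global classes unobstructed, and the same for $d=1$ and $d=r$.

\subsection{From local to global classes}
\begin{lem}\label{lem surjective}
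For every $K$-torus $S$, the map $\bB(K,S)\to\bigoplus_{v\neq\infty}\bB(K_v,S)$ is surjective.
\end{lem}
\begin{proof}
The map lands in the direct sum by Lang's theorem. Write $S$ as the quotient of an induced torus by a subtorus. The quotient map is surjective on $\breve K_v$-points, since $H^1$ of the subtorus vanishes. So we may assume that $S=\Res_{K'/K}\G_m$, where $K'$ is the function field of a smooth projective $k$-curve $X$.

By Lang's theorem for the local units, the target is the group of $\sigma$-coinvariants of the divisors on $X_{\bar k}$ supported away from $\infty$. Given such a divisor $D$, choose $D_\infty$ supported above $\infty$ so that $D+D_\infty$ has degree zero on each component of $X_{\bar k}$. Lang's theorem for $\mathrm{Pic}^0_{X/k}$ gives
\[
D+D_\infty=\mathrm{div}(s)+(\sigma-1)D'
\]
for some $s\in S(\breve K)$ and some divisor $D'$. Then $s$ maps to the class of $D$.
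\end{proof}

Let $\mathfrak K(S)$ denote the kernel of this map.

\begin{lem}\label{lem hasse}
Let $c\in\fc(K)$ be such that $S_c$ is elliptic over $K_\infty$. An element of $\cP(K,c)$ which lies in $\cD_d(K_v,c)$ for every $v\neq\infty$ lies in $\cD_d(K,c)$.
\end{lem}
\begin{proof}
Let $(\gamma,\Phi)$ represent the element, and put $\Psi=\gamma^{-m}\Phi^d$. By Lemma \ref{lem pairs}(b), we must show that $\Psi$ is $G(\breve K)$-conjugate to $\sigma^d$.

By hypothesis, for each $v\neq\infty$ there is $y_v\in G(\breve K_v)$ with $y_v^{-1}\Psi y_v\in G(\breve\cO_v)\sigma^d$. We can take $y_v=1$ for almost all $v$. There is $y\in G(\breve K)$ lying in $y_vG(\breve\cO_v)$ for all $v\neq\infty$. Indeed, the Iwasawa decomposition reduces this to the groups $\G_m$ and $\G_a$, where it holds because $\bar k[t]$ is a principal ideal domain. Conjugating the pair by $y$, we may assume that $\Psi\in G(\bar k[t])\sigma^d$.

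Choose $n\geq1$ such that $\sigma^n$ commutes with $\gamma$ and $\Phi$. The element $s=\Psi^n\sigma^{-dn}$ lies in $G(k_n[t])$ and commutes with $\gamma$ and $\Phi$, so it belongs to $S_c(K)$. By ellipticity, its powers are bounded at $\infty$ modulo the center. Their images in $G_{\mathrm{ad}}(k_n[t])$ have coordinates of bounded degree, so there are only finitely many of them. Also $Z(k_n[t])\subset T(k_n)$ is finite. Hence $s$ has finite order.

After replacing $n$ by a multiple, we have $\Psi^n=\sigma^{dn}$. So $\sigma^d\mapsto\Psi\sigma^{-d}$ defines a cocycle of $\Gal(k_{dn}/k_d)$ with values in $G(k_{dn}[t])$. By (F3) it is a coboundary, which means that $\Psi$ is conjugate to $\sigma^d$.
\end{proof}

\subsection{End of Stabilization}
Let $A$ be the maximal $k$-split torus in $Z$. Let $\Xi\subset A(K_{v_0})\subset A(\A)$ be the lattice of elements $\lambda(t)$ with $\lambda\in X_*(A)$. Put
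\[
J^d(\varphi)=\int_{G(K_d)\Xi\backslash G(\A_d)}\cK_\varphi(x,x)\,dx.
\]
Let $\cC$ be the set of $c\in\fc(K)$ which are elliptic at $\infty$ and for which $\cD_1(K,c)$ or $\cD_r(K,c)$ is nonempty.

\begin{prop}\label{prop geometric}
There are positive numbers $\tau(c)$, depending only on $c\in\cC$, with the following property. Let $\Omega\subset\fc(K_\infty)$ be a set of elliptic classes as in Lemma \ref{lem constancy}(b). Let $\varphi=\bigotimes_v\varphi_v\in C_c^\infty(G(\A_d))$, with $\varphi_\infty=\varphi_\Omega^d$. Then $J^d(\varphi)$ converges absolutely, and
\begin{equation}\label{eq geometric}
J^d(\varphi)=\sum_{c\in\cC\cap\Omega}\tau(c)\prod_{v\neq\infty}SO^d_c(\varphi_v).
\end{equation}
Only finitely many terms are nonzero.
\end{prop}
\begin{proof}
Let $c\in\cC$ and fix a global commuting pair above $c$. Write $\prod'$ for the families which agree with this pair at almost all places. By Lemmas \ref{lem pairs}(a) and \ref{lem surjective}, the map $\cP(K,c)\to\prod'_{v\neq\infty}\cP(K_v,c)$ is surjective, and its fibers are torsors under $\mathfrak K(S_c)$. By Lemma \ref{lem hasse}, the same is true of
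\begin{equation}\label{eq localization}
\cD_d(K,c)\longrightarrow\sideset{}{'}\prod_{v\neq\infty}\cD_d(K_v,c).
\end{equation}
For at least one value of $d$ the source is nonempty. A fiber then embeds in the group of classes in $H^1(K,S_c)$ which are trivial away from $\infty$. So $\mathfrak K(S_c)$ is finite by (F1). Put
\[
\tau(c)=|\mathfrak K(S_c)|\cdot\vol\bigl(S_c(K)\Xi\backslash S_c(\A)\bigr).
\]
The volume is finite by (F1), since $A$ is the maximal split subtorus of $S_c$.

Every $\delta$ which contributes to $\cK_\varphi(x,x)$ has norm in $\cC\cap\Omega$. Unfolding the integral gives
\[
J^d(\varphi)=\sum_{c\in\cC\cap\Omega}\vol\bigl(S_c(K)\Xi\backslash S_c(\A)\bigr)\sum_{\delta\in\cD_d(K,c)}\ \prod_vTO_{\delta\theta}(\varphi_v).
\]
Only finitely many $c$ contribute, because they are rational points in a compact subset of the adelic points of the affine variety $T/W$. Fix one of them. At almost all $v$, Lemma \ref{lem unit}(b) shows that only the class of the chosen pair contributes, and that it contributes $1$. Since \eqref{eq localization} has finite fibers, only finitely many $\delta$ contribute. All this also applies to $|\varphi|$, which proves absolute convergence and justifies the unfolding.

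Finally, the factor at $\infty$ is $1$. Summing along the fibers of \eqref{eq localization} turns the inner sum into $|\mathfrak K(S_c)|\prod_{v\ne\infty}SO^d_c(\varphi_v)$.
\end{proof}

\section{Proof in the Strongly Regular Case}\label{sec proof}
\subsection{Global Setup}
Let $\gamma_0\in G(F)^\dagger$ be strongly regular. By Lemma \ref{lem constancy}(a), it has an open neighborhood $\cU_{v_0}\subset G(F)^\dagger$ of strongly regular elements on which both sides of \eqref{eq goal} are constant. Let $\cU_\infty$ be the open set of strongly regular elliptic elements of $G(\cO_\infty)$. It is nonempty, because an elliptic maximal torus over $k$ stays elliptic over $K_\infty$. Take $w$ and $\cU_w$ from Lemma \ref{lem cuspidal}.

\begin{lem}\label{lem global element}
There is $\gamma\in G(K)$ which lies in $\cU_v$ for $v\in\{v_0,\infty,w\}$, and which at every other place $v$ either lies in $G(\cO_v)$ or is a norm from $G(K_{v,r})$.
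\end{lem}
\begin{proof}
For $v\in\{v_0,\infty,w\}$ choose nonempty open sets $X_v\subset T(K_{v,r})$ and $Y_v\subset\Gsc(K_v)$ with $N(X_v)Y_v\subset\cU_v$. This is possible at $v_0$ by the definition of $G(F)^\dagger$, and we may assume that $N(X_{v_0})$ consists of strongly regular elements. At $\infty$ and $w$ it is possible by \eqref{eq kappa}, with $X_v\subset T(\cO_{v,r})$.

Consider the closure of $T(K_r)$ in the product of the three groups $T(K_{v,r})$. Let $k_n\supset k_r$ split $T$. By (F1), the elements of $\prod T(\cO_{v,r})$ are norms from $\prod T(\cO_{v,n})$, so they lie in the closure by weak approximation for a split torus. The closure also contains $\lambda(\varpi)$, where $\lambda$ is any cocharacter defined over $k_r$, and $\varpi\in K$ is a uniformizer at $v_0$ and a unit at $\infty$ and $w$. Hence it contains $\prod X_v$. Choose $x\in T(K_r)$ lying in all three sets $X_v$.

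Let $w'$ be a further place which splits completely in $K_r$. By (F4), there is $g\in\Gsc(K)$ which lies in the three sets $Y_v$ and has the following property at each remaining place $v\neq w'$: it is integral if $x$ is integral, and it is as close to $1$ as we wish otherwise. Put $\gamma=N(x)g$. Where $x$ is integral, so is $\gamma$. Where $x$ is not integral, $\gamma$ is close to the strongly regular norm $N(x)$, so it is a norm by Lemma \ref{lem constancy}(a). At $w'$ every element is a norm.
\end{proof}

Fix such a $\gamma$, and let $c_0\in\cC$ be its class. For each $v\neq v_0,\infty$ we choose $\varphi^1_v$ and $\varphi^r_v$ so that
\begin{equation}\label{eq auxiliary}
SO^r_c(\varphi^r_v)=SO^1_c(\varphi^1_v)\ \text{ for all }c\in\fc(K_v),\qquad SO^1_{c_0}(\varphi^1_v)\neq0.
\end{equation}
\begin{enumerate}[(a)]
\item At $w$, take $\varphi^d_w=e_d$ and apply Lemma \ref{lem cuspidal}(b).
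\item At the other places where $\gamma\in G(\cO_v)$, take $\varphi^d_v=\mathbf 1^d_v$ and apply Lemma \ref{lem unit}(a).
\item At the finitely many places that remain, $\cD_d(K_v,c_0)$ is nonempty for both values of $d$. Take $\varphi^d_v=|\cD_d(K_v,c_0)|^{-1}\varphi^d_{\Omega_v}$ for a small neighborhood $\Omega_v$ of $c_0$. By Lemma \ref{lem constancy}, both stable orbital integrals equal the characteristic function of $\Omega_v$.
\end{enumerate}
At $\infty$, take $\varphi^d_\infty=\varphi^d_\Omega$ for a small neighborhood $\Omega$ of $c_0$ consisting of elliptic classes. Put $\varphi^d=\bigotimes_{v\neq v_0}\varphi^d_v$.

\subsection{End of Proof}
For $n\geq0$ put
\[
\Delta_n=J^r(\phi_n\otimes\varphi^r)-J^1(f_n\otimes\varphi^1).
\]
By Proposition \ref{prop geometric} and \eqref{eq auxiliary},
\begin{equation}\label{eq Delta}
\Delta_n=\sum_{c\in\cC\cap\Omega}\tau(c)\,\bigl(SO^r_c(\phi_n)-SO^1_c(f_n)\bigr)\prod_{v\neq v_0,\infty}SO^1_c(\varphi^1_v).
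\end{equation}
The individual terms do not depend on $\Omega$, and for $n=0$ only finitely many are nonzero. Shrink $\Omega$ so that, for $n=0$, every term with $c\neq c_0$ vanishes. All choices are now fixed.

By Proposition \ref{prop large n} and \eqref{eq Delta}, we have $\Delta_n=0$ for all large $n$. Apply Proposition \ref{prop recurrence} with $h=h_r$ and with $h=h_1^r$, and integrate over the diagonal. If $\sum q_iX^i$ is the product of the two polynomials, then $q_0\neq0$ and
\[
q_0\Delta_n=-\sum_{i\geq1}q_i\Delta_{n+i}\qquad\text{for all }n\geq0.
\]
Descending induction on $n$ gives $\Delta_0=0$.

For $n=0$, only the term of $c_0$ is left in \eqref{eq Delta}. We have $\tau(c_0)>0$. The product over $v\ne v_0,\infty$ is nonzero, since its factors are nonzero by \eqref{eq auxiliary} and almost all equal $1$. Therefore $SO^r_{c_0}(\phi)=SO^1_{c_0}(f)$. Since $\gamma\in\cU_{v_0}$, the identity \eqref{eq goal} holds at $\gamma_0$. By Conclusion \ref{conclusion}, this proves Theorem \ref{main thm}.\qed

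\end{document}
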